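\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\Fp{\mathbb{F}_p}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fb{\mathfrak{b}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\ff{\mathfrak{f}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the exponent of finite group schemes\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
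\noindent
Grothendieck asked whether a finite locally free group scheme of order $n$ is killed by $n$. We study this question over an arbitrary ring of prime characteristic $p$. If $p^k$ is the largest power of $p$ dividing $n$, we show that such a group scheme is killed by
\begin{itemize}
\item $n$, if $k\le 2$,
\item $pn$, if $k\le p+1$ or $k\le p^{(p-1)/2}$, and
\item a positive integer which is $O(n\log\log n)$ for fixed $p$, in all cases.
\end{itemize}
In particular the answer is affirmative for all cube-free orders over every ring containing a field.
\end{abstract}

\section*{Introduction}

By Lagrange's theorem, $g^n=1$ for every element $g$ of a group of order $n$. Grothendieck asked whether this remains true for a finite locally free group scheme $G$ of order $n$ over a ring $R$ \cite[VIII, 7.3.1]{SGA3}; see also \cite[3.8]{Tate}. One may assume that $R$ is a local Artin ring with maximal ideal $\fm$ and residue characteristic $p$. The answer is known to be affirmative in the following situations:
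\begin{enumerate}
\item[(1)] $R$ is a field \cite[VII$_A$, 8.5]{SGA3}.
\item[(2)] $G$ is commutative (Deligne), in particular if $n$ is prime \cite[Sect.~1]{TateOort}.
\item[(3)] $\fm^p=p\fm=0$ (Schoof \cite{Schoof}).
\item[(4)] The special fibre is a noncommutative semidirect product $\alpha_p\rtimes\mu_{p^m}$ (Schoof \cite{Schoof} for a faithful action, Torti \cite{Torti} in general).
\end{enumerate}
On the other hand, a group scheme of order $4$ which is not killed by $4$ was recently announced by Mathew \cite{Mathew}. Its base ring has characteristic $4$, so it does not decide the question for rings containing a field. We mention this example for orientation only; nothing below depends on it.

This paper is about rings of characteristic $p$, with no restriction on their nilpotent elements or on the fibres of $G$. In Theorem \ref{ThmCubeFree} we prove that $G$ is killed by $n$ whenever $p^3\nmid n$. This settles Grothendieck's question in equal characteristic for all cube-free orders. In Theorem \ref{ThmBound} we prove that for every order the answer is affirmative up to a very small factor: if $p^k$ exactly divides $n$ and $k\ge1$, then $G$ is killed by $p^cn$ for some $c$ with
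$$
p^c\le p\,(1+2\log_p k).
$$
We know of no published bound for the exponent of a noncommutative $G$ in terms of $n$ alone. We do not settle the question completely: for $k\ge 3$ we cannot decide whether the factor $p^c$ is needed.

The proof of Theorem \ref{ThmBound}, like Deligne's, uses a determinant on the regular representation. We expand the characteristic polynomial of a translation by Amitsur's formula over Lyndon words \cite{Amitsur,ReutSchuetz}, and find large ideals which annihilate most of its coefficients. The formal properties used in this step are those underlying the Witt vectors with coefficients of Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP}. The remaining terms of the Cayley--Hamilton identity are eliminated as in Dedekind's lemma on the independence of characters. For Theorem \ref{ThmCubeFree} we study the deformations of $\alpha_p\times\alpha_p$. Their relations are found by showing that certain elements are primitive modulo smaller terms, a device familiar from the lifting method of Andruskiewitsch and Schneider \cite{AS}.

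Section \ref{SectGroups} collects the facts on group schemes that we need, and Section \ref{SectWitt} those on Lyndon words and Witt vectors. Section \ref{SectTransl} treats translations and Section \ref{SectDef} the deformations of $\alpha_p\times\alpha_p$. The two theorems are stated and proved in Section \ref{SectExp}.

Throughout, $p$ is a prime and $v$ is the $p$-adic valuation. Base rings are commutative, and a \emph{group scheme of order $n$} is a finite locally free group scheme of constant rank $n$. For an ideal $\mathfrak a$ of an $\Fp$-algebra and a power $q$ of $p$, the ideal generated by the $q$-th powers of the elements of $\mathfrak a$ is denoted by $\mathfrak a^{[q]}$.

\section{Finite group schemes}\label{SectGroups}

\subsection{Known results}\label{SectKnown}
Let $G=\Spec A$ be a group scheme of order $n$ over $R$, with augmentation ideal $I\subset A$. It is \emph{killed by $m$} if $g^m=1$ for all $R$-algebras $S$ and all $g\in G(S)$. Equivalently $[m]^*(I)=0$, where $[m]$ is the $m$-th power map. We use the following facts; see \cite[Sect.~3]{Tate} and \cite[Sect.~1]{TateOort}.
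\begin{itemize}
\item If $G$ is commutative or \'etale, then it is killed by $n$. Over a $\mathbb{Q}$-algebra $G$ is always \'etale.
\item If $R$ is a local Artin $\Fp$-algebra, then the identity component $G^0$ is a finite free normal subgroup scheme of $p$-power order, and $G/G^0$ is \'etale.
\item If $R$ is an algebraically closed field of characteristic $p$ and $G$ is connected, then $A\cong R[x_1,\ldots,x_d]/(x_1^{p^{r_1}},\ldots,x_d^{p^{r_d}})$ with all $r_i\ge1$.
\end{itemize}

\subsection{Reduction to the connected case}

\begin{lem}\label{LemReduction}
Let $k,c\ge0$. Suppose that for all $k'\le k$ every connected group scheme of order $p^{k'}$ over a local Artin $\Fp$-algebra with algebraically closed residue field is killed by $p^{k'+c}$. Then every group scheme of order $n$ with $v(n)\le k$ over any $\Fp$-algebra is killed by $p^cn$.
\end{lem}
\begin{proof}
The group scheme is defined over a finitely generated subring. After localizing and applying Krull's intersection theorem we may assume that $R$ is local Artin. Then $R$ contains a coefficient field, and we may extend scalars to its algebraic closure. Let $p^{k'}$ be the order of $G^0$. For every point $g$ the power $g^{n/p^{k'}}$ lies in $G^0$, because $G/G^0$ is \'etale of order $n/p^{k'}$. Now use the assumption.
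\end{proof}

\section{Lyndon words and Witt vectors}\label{SectWitt}

In this section $S$ is any commutative ring.

\subsection{Amitsur's formula}
A nonempty word in an ordered alphabet is a \emph{Lyndon word} if it is lexicographically smaller than all its nontrivial cyclic shifts. The letters are Lyndon words, and every word is uniquely a nonincreasing product of Lyndon words. For square matrices $Y_1,Y_2$ over $S$ of the same size this factorization gives \emph{Amitsur's formula} \cite{Amitsur,ReutSchuetz}
\begin{align}\label{EqAmitsur}
\det\bigl(1-T(Y_1+Y_2)\bigr)=\prod_{\omega}\det\bigl(1-T^{\ell(\omega)}\omega(Y_1,Y_2)\bigr)\quad\text{in }S[[T]].
\end{align}
Here $\omega$ runs over the Lyndon words in two letters and $\ell(\omega)$ is the length of $\omega$.

\subsection{Witt coordinates}
Every element of the multiplicative group $W(S):=1+TS[[T]]$ is uniquely a product $f=\prod_{m\ge1}(1-w_m(f)T^m)$ with $w_m(f)\in S$. For a square matrix $Y$ we write $w_m(Y):=w_m(\det(1-TY))$. We need three standard properties; see \cite{Hazewinkel}.
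\begin{enumerate}
\item[(W1)] For $s\in S$ we have $w_m(f(sT))=s^mw_m(f)$. Further $w_m(f(T^\ell))$ equals $w_{m/\ell}(f)$ if $\ell\mid m$, and $0$ otherwise.
\item[(W2)] For $h\ge0$ the set
$$
W^{(h)}(S):=\{f\in W(S)\ |\ w_1(f)=w_p(f)=\ldots=w_{p^h}(f)=0\}
$$
is a subgroup, namely the kernel of the projection to the $p$-typical Witt vectors of length $h+1$. It contains $1+T^{p^h+1}S[[T]]$.
\item[(W3)] For $u\ge1$ there is a continuous endomorphism $F_u$ of $W(S)$ with
$$
F_u\det(1-TY)=\det(1-TY^u)\quad\text{and}\quad F_u(1-sT^r)=(1-s^{u/e}T^{r/e})^e,
$$
where $e=\gcd(u,r)$.
\end{enumerate}

\begin{lem}\label{LemTypical}
Let $j\ge0$ and let $Y$ be a square matrix over an $\Fp$-algebra $S$. If $w_{p^h}(Y^u)=0$ for all $h\le j$ and all $u\ge1$ prime to $p$, then $\det(1-TY)$ is a polynomial in $T^{p^{j+1}}$.
\end{lem}
\begin{proof}
Write $w_r:=w_r(Y)$. We show by induction on $m$ that $w_m=0$ if $v(m)\le j$. Let $m=up^h$ with $p\nmid u$ and $h\le j$. By assumption and (W3),
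$$
\prod_{r\ge1}F_u(1-w_rT^r)\in W^{(h)}(S).
$$
The $r$-th factor is a series in $T^{r/\gcd(u,r)}$, so it lies in $W^{(h)}(S)$ unless $r\mid m$. If $r$ is a proper divisor of $m$, the factor is $1$ by induction. Hence the $m$-th factor $(1-w_mT^{p^h})^u$ lies in $W^{(h)}(S)$. Its coordinate $w_{p^h}$ is $uw_m$, so $w_m=0$.
\end{proof}

\section{Calculus of translations}\label{SectTransl}

In this section $R$ is a local Artin $\Fp$-algebra with algebraically closed residue field, and $G=\Spec A$ is connected of order $n=p^k$ with $k\ge1$. Then $A$ is a local Artin ring, so $I$ is nilpotent. By Section \ref{SectKnown} and Nakayama's lemma, $I$ can be generated by $k$ elements.

\subsection{The ideals of a point}
Fix an $R$-algebra $S$ and a point $g\in G(S)$. Let $\gamma$ be the automorphism of the $S$-algebra $A_S:=A\otimes_RS$ given by $(\gamma f)(x)=f(xg)$. We also regard $\gamma$ as an $n\times n$ matrix over $S$.

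\begin{defn}
For $r\ge1$ let $I_r\subset S$ be the ideal generated by the values $f(g^r)$ with $f\in I$. For $r\ge 0$ let $J_r\subset S$ be the ideal generated by the entries of $(\gamma-1)^r$.
\end{defn}

Thus $I_r$ can be generated by $k$ elements, and $J_{r+s}\subset J_rJ_s$.

\begin{lem}\label{LemIdeals}
Let $r\ge1$ and $s\ge0$.
\begin{enumerate}
\item[\emph{(1)}] $I_r$ is generated by the elements $f(g^{r+s})-f(g^s)$ with $f\in A_S$.
\item[\emph{(2)}] The ideal $I_rA_S$ of $A_S$ is generated by the elements $\gamma^rf-f$ with $f\in A_S$.
\item[\emph{(3)}] $I_r=J_{p^{v(r)}}$.
\end{enumerate}
\end{lem}
\begin{proof}
For an $S$-algebra $S'$ we have $I_rS'=0$ if and only if $g^r=1$ in $G(S')$. The elements in (1) vanish in $S'$ if and only if $g^{r+s}=g^s$, which is the same condition. An $A_S$-algebra $S'$ comes with a point $x\in G(S')$, and the elements in (2) vanish in $S'$ if and only if $xg^r=x$. This is again the same condition. Hence (1) and (2) hold.

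By (2), $I_r$ is generated by the entries of $\gamma^r-1$. Since $\gamma^{p^i}-1=(\gamma-1)^{p^i}$, we get $I_{p^i}=J_{p^i}$. The ideal $J_1=I_1$ is nilpotent, so the order of $g$ is a power of $p$. Therefore $g^r$ and $g^{p^{v(r)}}$ generate the same subgroup, and $I_r=I_{p^{v(r)}}$.
\end{proof}

\subsection{The characteristic polynomial}
We write
$$
\det(1-T\gamma)=\sum_{m=0}^n\sigma_mT^m\qquad\text{and}\qquad K_j:=\prod_{i=0}^{j-1}I_{p^i}^{[p^{j-i}]}\quad\text{for }j\ge0.
$$
Then $\sigma_0=1$ and $S=K_0\supset K_1\supset K_2\supset\ldots$

\begin{prop}\label{PropAnnihilator}
If $1\le m\le n$ and $v(m)\le j$, then $K_jI_{p^j}\sigma_m=0$.
\end{prop}
\begin{proof}
For $a\in A_S$ let $a\gamma^r$ denote the $S$-linear operator $f\mapsto a\cdot\gamma^r(f)$. For $0\le i\le j+1$ let $\fb_i\subset S$ be the ideal generated by the elements
$$
w_{p^h}\bigl(a\gamma^{p^l}\bigr)\qquad\text{with }a\in A_S,\quad l\ge i,\quad h\ge 0,\quad h+l\le j.
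$$
In particular $\fb_{j+1}=0$. We claim that
\begin{align}\label{EqChain}
I_{p^i}^{[p^{j-i}]}\,\fb_i\subset\fb_{i+1}\qquad\text{for }0\le i\le j.
\end{align}
Put $\delta:=\gamma^{p^i}$ and $\bar S:=S/\fb_{i+1}$, and consider the map
$$
\tau:A_S\rightarrow W(\bar S)/W^{(j-i)}(\bar S),\qquad a\mapsto\det(1-Ta\delta).
$$

\noindent\textbullet\ We have $\tau(a+b)=\tau(a)\tau(b)$: Apply Eq.~\eqref{EqAmitsur} to $a\delta$ and $b\delta$. A word of length $\ell$ in these operators has the form $c\delta^\ell$ with $c\in A_S$. So we have to show that $\det(1-T^\ell c\delta^\ell)$ maps into $W^{(j-i)}(\bar S)$ for $\ell\ge2$. Let $h\le j-i$. By (W1) the coordinate $w_{p^h}$ of this series is zero unless $\ell=p^e$ with $1\le e\le h$. In that case it is $w_{p^{h-e}}(c\gamma^{p^{i+e}})$, which lies in $\fb_{i+1}$.

\noindent\textbullet\ $\tau$ is trivial on $I_{p^i}A_S$: For $a,b\in A_S$ we have $(b\,\delta(a))\delta=(b\delta)\circ a$ and $(ab)\delta=a\circ(b\delta)$. Since $\det(1-TYY')=\det(1-TY'Y)$, this gives $\tau(b\,\delta(a))=\tau(ab)$. So $\tau$ is trivial on all sums of elements $b(\delta(a)-a)$, and Lemma \ref{LemIdeals}(2) applies.

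Now let $s\in I_{p^i}$ and $a\in A_S$. Then $\tau(sa)=1$, so by (W1) we have $s^{p^h}w_{p^h}(a\delta)\in\fb_{i+1}$ for all $h\le j-i$. The elements $w_{p^h}(a\delta)$ generate $\fb_i$ modulo $\fb_{i+1}$, and Eq.~\eqref{EqChain} follows.

Combining Eq.~\eqref{EqChain} for all $i$ gives $K_jI_{p^j}\fb_0=0$. In particular $K_jI_{p^j}$ annihilates $w_{p^h}(\gamma)$ for $h\le j$. Replacing $g$ by $g^u$ with $p\nmid u$ does not change the ideals $I_r$, by Lemma \ref{LemIdeals}(3). So $K_jI_{p^j}$ also annihilates $w_{p^h}(\gamma^u)$. It remains to apply Lemma \ref{LemTypical} over the quotient of $S$ by the annihilator of $K_jI_{p^j}$.
\end{proof}

\subsection{A product formula}

\begin{prop}\label{PropProduct}
Let $0\le j<k$ and $q:=p^{j+1}$.
\begin{enumerate}
\item[\emph{(1)}] $K_j\cdot I_qI_{2q}I_{3q}\cdots I_n=0$.
\item[\emph{(2)}] $(\gamma-1)^{N_j}=0$ for $N_j:=n+(k-j-1)(n-n/p)+jkp^j$.
\end{enumerate}
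\end{prop}
\begin{proof}
(1) By the Cayley--Hamilton theorem $\sum_m\sigma_m\gamma^{n-m}=0$. Applying this to $f\in A_S$ and evaluating at $1\in G(S)$ we obtain
\begin{align}\label{EqCH}
f(g^n)=-\sum_{m=1}^n\sigma_mf(g^{n-m}).
\end{align}
For arbitrary elements $f_r\in A_S$ we take
$$
f:=\prod_{r=0}^{n/q-1}\bigl(f_r-f_r(g^{rq})\bigr).
$$
The terms with $q\mid m$ on the right of Eq.~\eqref{EqCH} are zero by construction. For the other terms we have $h:=v(m)\le j$ and $v(n-m)=h$. As $f(1)=0$, the value $f(g^{n-m})$ lies in $I_{p^h}$. By Proposition \ref{PropAnnihilator} such a term is annihilated by $K_h$, hence by $K_j$. Thus
$$
K_j\cdot\prod_{r=0}^{n/q-1}\bigl(f_r(g^n)-f_r(g^{rq})\bigr)=0,
$$
and the claim follows from Lemma \ref{LemIdeals}(1).

(2) Since $I_{p^i}=J_{p^i}$ can be generated by $k$ elements, we have for $i<j$
$$
J_{kp^j}\subset (I_{p^i})^{kp^{j-i}}\subset I_{p^i}^{[p^{j-i}]}.
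$$
Hence $J_{jkp^j}\subset K_j$. For $j<i<k$ exactly $p^{k-i}-p^{k-i-1}$ of the numbers $q,2q,\ldots,n$ have valuation $i$, and only $n$ has valuation $k$. Therefore
$$
\sum_{r=1}^{n/q}p^{v(rq)}=n+(k-j-1)(n-n/p).
$$
By Lemma \ref{LemIdeals}(3) we conclude that $J_{N_j}\subset K_jI_qI_{2q}\cdots I_n=0$.
\end{proof}

\section{Deformations of $\alpha_p\times\alpha_p$}\label{SectDef}

Let $\kk$ be an algebraically closed field of characteristic $p$, and let
$$
\alpha_p\times\alpha_p=\Spec\kk[x_1,x_2]/(x_1^p,x_2^p)
$$
with $x_1,x_2$ primitive. The primitive elements of this Hopf algebra are the linear forms in $x_1,x_2$. Its dual is $\kk[\xi_1,\xi_2]/(\xi_1^p,\xi_2^p)$ with $\xi_1,\xi_2$ primitive.

\subsection{Frames and their constants}

\begin{defn}
A \emph{frame} of a group scheme $G=\Spec A$ over a $\kk$-algebra $R$ is a pair $x_1,x_2\in I$ such that the monomials $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}$ with $0\le\alpha_1,\alpha_2<p$ form a basis of $A$. A \emph{deformation} is a framed group scheme over a local Artin $\kk$-algebra $(R,\fm)$ with residue field $\kk$, whose special fibre is $\alpha_p\times\alpha_p$ with the above frame. It is \emph{graded} if $R$ is $\Z$-graded and all structure maps of $A$ preserve degrees when $\deg x_i=-1$.
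\end{defn}

For a framed group scheme let $B$ be the dual Hopf algebra and $B^+:=\{b\in B\ |\ b(1)=0\}$. In the basis dual to the monomials, let $\xi_1,\xi_2$ be the elements corresponding to $x_1,x_2$, and put $\eta:=[\xi_1,\xi_2]$. We define ten elements of $R$, the \emph{constants} of the frame:
\begin{align*}
\theta_1&:=\eta(x_2), & \theta_2&:=-\eta(x_1),\\
U_{ij}&:=\xi_j^p(x_i)-\delta_{ij}\theta_j^{p-1}, & \Phi_{ij}&:=\xi_j(x_i^p),
\end{align*}
where $1\le i,j\le2$. Let $\ft$, $\fu$, $\ff$ be the ideals generated by the $\theta_j$, the $U_{ij}$, the $\Phi_{ij}$, respectively. For a deformation these ideals lie in $\fm$, and $\xi_1,\xi_2$ generate the algebra $B$ by Nakayama's lemma. For a graded deformation
$$
\deg\theta_j=1,\qquad\deg U_{ij}=p-1,\qquad\deg\Phi_{ij}=-(p-1).
$$

\subsection{Calculation of relations}

\begin{lem}\label{LemRelations}
For every deformation and all $1\le i,j,l\le2$ the following hold.
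\begin{enumerate}
\item[\emph{(1)}] $x_i^p\in\ff I$, and $\xi_j^p\equiv\theta_j^{p-1}\xi_j+U_{1j}\xi_1+U_{2j}\xi_2$ modulo $\ff B^+$.
\item[\emph{(2)}] $B/\ft B$ is commutative, and $\eta\equiv\theta_1\xi_2-\theta_2\xi_1$ modulo $\ft\ff B^+$.
\item[\emph{(3)}] $\ft\fu\subset\ft\ff$.
\item[\emph{(4)}] The elements $\theta_1\Phi_{i2}-\theta_2\Phi_{i1}$ and $\theta_l\theta_j^{p-1}\Phi_{ij}$ lie in $\ft\ff^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\ff'\subset\fm$ be the ideal generated by all coefficients of $x_1^p$ and $x_2^p$. We have $\Delta(x_i)\in x_i\otimes1+1\otimes x_i+I\otimes I$. Taking $p$-th powers shows that $x_i^p$ is primitive modulo $\ff'^2$. So its image in $(\ff'/\fm\ff')\otimes_\kk A/\fm A$ is primitive, hence linear in $x_1,x_2$. This means $\ff'=\ff+\fm\ff'$, and $\ff'=\ff$ by Nakayama's lemma.

Now $A/\ff A=(R/\ff)[x_1,x_2]/(x_1^p,x_2^p)$. The primitive elements of $B/\ff B$ are the functionals vanishing on $1$ and $I^2$, that is, the linear combinations of $\xi_1,\xi_2$. The $p$-th power of a primitive element is primitive, and the congruence follows.

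(2) Let $\ft'$ be the ideal generated by all coefficients of $\eta$. Then $B/\ft'B$ is commutative, so all commutators in $B\otimes B$ lie in $\ft'(B\otimes B)$. As $\xi_1,\xi_2$ are primitive modulo $\ff$, the element $\eta$ is primitive modulo $\ft'\ff$. Hence it maps $I^2$ into $\ft'\ff$, and $\eta\equiv\theta_1\xi_2-\theta_2\xi_1$ modulo $\ft'\ff B^+$. By Nakayama's lemma $\ft'=\ft$.

(3) We calculate modulo $\ft\ff$. By (2) we have $[\xi_j,\xi_l]=\theta_j\xi_l-\theta_l\xi_j$, so
$$
[\xi_j^p,\xi_l]=(\ad\xi_j)^p(\xi_l)=\theta_j^{p-1}[\xi_j,\xi_l].
$$
Inserting (1) gives $U_{1j}[\xi_1,\xi_l]+U_{2j}[\xi_2,\xi_l]=0$. For $l=2$ and $l=1$ this says $U_{1j}\eta=U_{2j}\eta=0$.

(4) The relative Frobenius $G\rightarrow G^{(p)}$ induces an algebra map $\Fr:B\rightarrow B^{(p)}$, and the coordinates of $\Fr(b)$ are the values $b(x^{p\alpha})$. By (1), $\Fr(B^+)\subset\ff B^{(p)}$. By (2), $B^{(p)}$ is commutative modulo $\ft$. Hence $\Fr(\eta)\in\ft\ff^2B^{(p)}$ and $\Fr(\xi_j^p)\in\ff^2B^{(p)}$. In particular $\eta(x_i^p)\in\ft\ff^2$ and $\xi_j^p(x_i^p)\in\ff^2$. By (1) and (2) this means
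$$
\theta_1\Phi_{i2}-\theta_2\Phi_{i1}\in\ft\ff^2,\qquad\theta_j^{p-1}\Phi_{ij}+\Phi_{i1}U_{1j}+\Phi_{i2}U_{2j}\in\ff^2.
$$
Multiply the second element by $\theta_l$ and use (3).
\end{proof}

\subsection{A graded versal deformation}
Fix an integer $\nu\ge3$. The next lemma is an instance of the usual construction of a versal deformation with $\mathbb{G}_m$-action; compare \cite{Pinkham}.

\begin{lem}\label{LemVersal}
There is a graded deformation $G_\nu$ over a ring $R_\nu$ with the following properties.
\begin{enumerate}
\item[\emph{(1)}] The maximal ideal of $R_\nu$ is $\ft+\fu+\ff$, and its $\nu$-th power is zero.
\item[\emph{(2)}] Let $G$ be a deformation over $(R,\fm)$ with $\fm^\nu=0$. After adding suitable elements of $\fm I$ to $x_1,x_2$, the framed group scheme $G$ is the base change of $G_\nu$ along a map $R_\nu\rightarrow R$. If $G$ is graded, the new frame can be chosen homogeneous.
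\end{enumerate}
\end{lem}
\begin{proof}
A framed group scheme is determined by its structure constants, and these are subject to polynomial equations. So there is a universal one, over a finitely generated $\kk$-algebra $\mathcal O$. Rescaling the frame gives a grading of $\mathcal O$ for which the structure maps preserve degrees. The point $\alpha_p\times\alpha_p$ corresponds to a homogeneous maximal ideal $\fn$.

The tangent space $\mathcal T=(\fn/\fn^2)^*$ is the set of deformations over $\kk[\epsilon]/(\epsilon^2)$. Let $\mathcal T_0$ consist of those obtained from the constant deformation by a change of frame $x_i\mapsto x_i+\epsilon f_i$. This deformation depends linearly on $(f_1,f_2)$ and compatibly with rescaling, so $\mathcal T_0$ is a graded subspace. Choose homogeneous $y_1,\ldots,y_s\in\fn$ which restrict to a basis of $\mathcal T_0^*$, and put
$$
R_\nu:=\mathcal O/\bigl((y_1,\ldots,y_s)+\fn^\nu\bigr).
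$$

(1) The tangent space of $R_\nu$ meets $\mathcal T_0$ in zero. So it suffices to show that a deformation over $\kk[\epsilon]/(\epsilon^2)$ whose ten constants vanish lies in $\mathcal T_0$. By Lemma \ref{LemRelations} and its proof, $B$ is then generated by commuting primitive elements $\xi_1,\xi_2$ with $\xi_1^p=\xi_2^p=0$. Hence $B$ is the constant Hopf algebra, and only the frame can differ from the constant one.

(2) Suppose that the images of the $y_a$ in $R$ lie in $\fm^r$, which is true for $r=1$. Add elements $f_i\in\fm^rI$ to the $x_i$. Modulo $\fm^{r+1}$ this changes the $y_a$ by the same linear expressions in $(f_1,f_2)$ as over $\kk[\epsilon]/(\epsilon^2)$. By the choice of the $y_a$ this linear map is surjective, so we can move all $y_a$ into $\fm^{r+1}$. If $G$ is graded, the map respects degrees, and we can take $f_1,f_2$ of degree $-1$. After finitely many steps all $y_a$ vanish.
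\end{proof}

\subsection{An explicit deformation}
We also need to know that certain relations do not hold in $R_\nu$. Let $P$ be the polynomial ring over $\kk$ in ten variables $\theta_j,U_{ij},\Phi_{ij}$, graded as above, with ideals $\ft,\fu,\ff$ and $\fm_P:=\ft+\fu+\ff$. Put
$$
r_i:=\theta_1\Phi_{i2}-\theta_2\Phi_{i1},\qquad s_{ij}:=\theta_j^{p-1}\Phi_{ij}+\Phi_{i1}U_{1j}+\Phi_{i2}U_{2j},
$$
and
\begin{align}\label{EqE}
E:=P/\bigl(\ft\fu+\fu^2+\ff^2+(r_i,s_{ij})_{i,j}+\fm_P^\nu\bigr).
\end{align}
Then $E=E_0\oplus M$, where $E_0$ is the subalgebra generated by the $\theta_j$ and $U_{ij}$, and $M:=\ff E$ has square zero.

\begin{lem}\label{LemExplicit}
There is a $\kk$-algebra map $\psi:R_\nu\rightarrow E$ with $\psi(\theta_j)\in\theta_j+M$ and $\psi(\Phi_{ij})=\Phi_{ij}$.
\end{lem}
\begin{proof}
Let $C(a,b):=\bigl((a+b)^p-a^p-b^p\bigr)/p\in\Z[a,b]$. Over $E_0$ define
$$
(x*y)_i:=x_i+y_i+(\theta_1x_1+\theta_2x_2)\,y_i-U_{i1}C(x_1,y_1)-U_{i2}C(x_2,y_2).
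$$
This is a formal group law. Indeed, for $U=0$ it is associative because $1+\theta_1x_1+\theta_2x_2$ is multiplicative. The terms with $U$ preserve associativity because $C$ is an additive $2$-cocycle and $\ft\fu=\fu^2=0$.

Its Frobenius kernel $H=\Spec E_0[x_1,x_2]/(x_1^p,x_2^p)$ is a deformation. Reading off the multilinear terms of the twofold and the $p$-fold product, and using $(p-1)!=-1$, we find in its dual Hopf algebra $B_H$
$$
[\xi_1,\xi_2]=\theta_1\xi_2-\theta_2\xi_1,\qquad\xi_j^p=\theta_j^{p-1}\xi_j+U_{1j}\xi_1+U_{2j}\xi_2.
$$
These relations present $B_H$, since the algebra they define is spanned by $p^2$ monomials. As $M^2=0$ and $r_i=s_{ij}=0$ in $E$, there is for each $i$ an $E_0$-algebra map $B_H\rightarrow E$ with $\xi_j\mapsto\Phi_{ij}$. It is given by a group-like element $1+\varphi_i$, where $\varphi_i(x)$ is a combination of the monomials $x^\alpha\ne1$ with coefficients in $M$. The polynomial $\varphi_i$ is homogeneous of degree $-p$, its linear part is $\Phi_{i1}x_1+\Phi_{i2}x_2$, and
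\begin{align}\label{EqPhi}
\varphi_i(x*y)\equiv\varphi_i(x)+\varphi_i(y)\quad\text{modulo }M\cdot(x_1^p,x_2^p,y_1^p,y_2^p).
\end{align}

Now put
$$
G:=\Spec E[x_1,x_2]/(x_1^p-\varphi_1,\ x_2^p-\varphi_2).
$$
The products $(x_1^p-\varphi_1)^a(x_2^p-\varphi_2)^bx^\alpha$ form an $E$-basis of $E[x_1,x_2]$, because they do so modulo the nilpotent ideal $M$. So the $x^\alpha$ form a basis of the coordinate ring of $G$. If $x,y$ are points of $G$, then by $M^2=0$ and Eq.~\eqref{EqPhi}
$$
(x*y)_i^p=x_i^p+y_i^p=\varphi_i(x)+\varphi_i(y)=\varphi_i(x*y).
$$
Hence $G$ is closed under $*$. Its points have nilpotent coordinates, and the $p$-th power map of $*$ has no linear term. So every point has finite order, and $G$ is closed under inverses. Thus $G$ is a graded deformation over $E$. Its constants $\Phi_{ij}$ are the variables of the same name, and so are its constants $\theta_j$ modulo $M$.

Lemma \ref{LemVersal}(2) gives a map $\psi:R_\nu\rightarrow E$ after a homogeneous change of frame $x_i'=x_i+\sum_{\alpha\neq0}c_{i\alpha}x^\alpha$ with $c_{i\alpha}\in\fm_PE$. The coefficients of the linear monomials have degree $0$, so they lie in $M$. Therefore $x_i'^p=x_i^p=\varphi_i$, and $x_i'\equiv x_i$ modulo $MI+I^2$. Consequently $\xi_1,\xi_2$ and the $\theta_j$ are unchanged modulo $M$, and the $\Phi_{ij}$ are unchanged.
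\end{proof}

\subsection{The $p^2$-th power map}

\begin{prop}\label{PropAlpha}
Every deformation is killed by $p^2$.
\end{prop}
\begin{proof}
By Lemma \ref{LemVersal}(2) it suffices to treat $G_\nu$. Write $[p^2]^*(x_i)=\sum_{\alpha\ne0}z_{i\alpha}x^\alpha$, and let $z\in R_\nu$ be one of the coefficients. It is homogeneous of degree $\alpha_1+\alpha_2-1\ge0$. We show that $z=0$.

\noindent\textbullet\ $z\in\ft\cap\ff^2$: Modulo $\ft$ the group scheme is commutative by Lemma \ref{LemRelations}(2), so $z\in\ft$ by Deligne's theorem. Lemma \ref{LemIdeals}(3) for the universal point gives $[p^2]^*(I)\subset I^{p^2}$. A monomial with at least $2p-1$ factors is divisible by $x_1^p$ or $x_2^p$, and these lie in $\ff I$. Since $p^2\ge3p-2$, we get
$$
I^{p^2}\subset\ff I^{2p-1}\subset\ff^2A.
$$

\noindent\textbullet\ $\ft\ff^2$ is zero in degrees $\ge0$: By Lemmata \ref{LemVersal}(1) and \ref{LemRelations}(3), the space $\ft\ff^e/\ft\ff^{e+1}$ is spanned for each $e\ge0$ by the products of a monomial $\theta_1^{\beta_1}\theta_2^{\beta_2}\ne1$ with $e$ of the $\Phi_{ij}$. Suppose that $e\ge2$ and that such a product has degree $\ge0$. Then $\beta_1+\beta_2\ge2p-2\ge p$. We claim that
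$$
\theta_1^{\beta_1}\theta_2^{\beta_2}\Phi_{ij}\in\ft\ff^2\qquad\text{for all }i,j.
$$
If $\beta_j\ge p-1$, this holds by Lemma \ref{LemRelations}(4). Otherwise $\beta_l\ge p$ for the index $l\ne j$, and the congruence $\theta_l\Phi_{ij}\equiv\theta_j\Phi_{il}$ modulo $\ft\ff^2$ of the same lemma leads back to the first case. So $\ft\ff^e/\ft\ff^{e+1}$ is zero in degrees $\ge0$ for all $e\ge2$. As $\ff$ is nilpotent, the assertion follows.

\noindent\textbullet\ $z=0$: By the first two steps, $z$ is the image of $f+h\in P$, where $f\in\kk[\theta_1,\theta_2]$ and $h$ is a linear form in the $\Phi_{ij}$ with coefficients in $\kk[\theta_1,\theta_2]$. We may assume that no monomial of $f$ lies in $\fm_P^\nu$. Since $z\in\ff^2$, Lemma \ref{LemExplicit} gives $\psi(z)=0$. Reducing modulo $M+\fu E$ we find $f=0$. Since $M^2=0$, the element $\psi(z)$ is now the image of $h$ in $E$. So $h$ lies in the ideal of Eq.~\eqref{EqE}. Taking the part linear in the $\Phi_{ij}$, we obtain
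$$
h\equiv\sum_ia_ir_i+\sum_{i,j}b_{ij}s_{ij}\quad\text{modulo }\ft\fu+\fu^2+\fm_P^\nu,
$$
where $a_i,b_{ij}$ are polynomials in the variables $\theta$ and $U$. Compare the coefficients of $\Phi_{i1}U_{1j}$. Since $\nu\ge3$, this shows that $b_{ij}$ has no constant term. Setting $U=0$ we see that $h$ lies in the ideal generated by the $r_i$, the $\theta_l\theta_j^{p-1}\Phi_{ij}$ and $\fm_P^\nu$. By Lemma \ref{LemRelations}(4) its image $z$ lies in $\ft\ff^2$. Hence $z=0$ by the second step.
\end{proof}

\section{The exponent}\label{SectExp}

\subsection{Group schemes of cube-free order}

\begin{thm}[Lagrange's theorem for $p^3\nmid n$]\label{ThmCubeFree}
A group scheme of order $n$ over an $\Fp$-algebra is killed by $n$ if $p^3\nmid n$. In particular, over a ring containing a field every group scheme of cube-free order is killed by its order.
\end{thm}
\begin{proof}
By Section \ref{SectKnown} and Lemma \ref{LemReduction} it suffices to treat a connected group scheme of order $p^2$ over a local Artin $\kk$-algebra with residue field $\kk$, where $\kk$ is algebraically closed of characteristic $p$. Call a group scheme of order $p^2$ over $\kk$ \emph{good} if all its lifts to such algebras are killed by $p^2$. We have to show that all connected ones are good.

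\noindent\textbullet\ $\alpha_p\times\alpha_p$ is good: Every lift has a frame lifting $x_1,x_2$, so this is Proposition \ref{PropAlpha}.

\noindent\textbullet\ Being good is an open condition: The commutative Hopf algebra structures on a free module with a given basis of $p^2$ elements are classified by an affine $\kk$-scheme $\mathcal H$ of finite type. Let $\mathfrak z\subset\mathcal O_{\mathcal H}$ be the ideal generated by the matrix entries of $[p^2]^*-[0]^*$. By Krull's intersection theorem, a point of $\mathcal H(\kk)$ is good if and only if the stalk of $\mathfrak z$ at this point is zero. This is an open condition.

Consequently, suppose that a finite free group scheme over $\kk[t]$ has a good fibre at $t=0$ and that all its other closed fibres are isomorphic to $G_0$. Then $G_0$ is good.

\noindent\textbullet\ Every connected $G_0=\Spec A$ is good: For $\alpha_{p^2}$ we use the family
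$$
\Spec\kk[t][x,y]/(x^p-ty,\ y^p),\qquad x,y\text{ primitive}.
$$
In general, the Rees algebra of the $I$-adic filtration of $A$ gives a family with fibre $G_0$ for $t\ne0$ and fibre $\Spec\operatorname{gr}(A)$ for $t=0$. The algebra $A$ is $\kk[x]/(x^{p^2})$ or $\kk[x_1,x_2]/(x_1^p,x_2^p)$, and the elements of degree one of $\operatorname{gr}(A)$ are primitive. So the fibre at $t=0$ is $\alpha_{p^2}$ or $\alpha_p\times\alpha_p$, and both are good.
\end{proof}

\subsection{Group schemes of arbitrary order}

\begin{thm}[Lagrange's theorem up to a small factor]\label{ThmBound}
Let $G$ be a group scheme of order $n$ over an $\Fp$-algebra, and let $k:=v(n)$. Let $c\ge0$ be an integer such that
$$
\emph{(a)}\ \ k\le1+p+\ldots+p^c\qquad\text{or}\qquad\emph{(b)}\ \ k^2\le p^{\,p^c-1}.
$$
Then $G$ is killed by $p^cn$. In particular:
\begin{enumerate}
\item[\emph{(1)}] If $k\le p+1$ or $k\le p^{(p-1)/2}$, then $G$ is killed by $pn$.
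\item[\emph{(2)}] If $k\ge1$, then $G$ is killed by a positive integer which is at most $p\,(1+2\log_pk)\,n$.
\end{enumerate}
\end{thm}
\begin{proof}
Both conditions remain true when $k$ is decreased. By Lemma \ref{LemReduction} we may therefore assume that we are in the situation of Section \ref{SectTransl}, with $n=p^k$ and $k\ge1$. For every point $g$ we have $I_{p^cn}=J_{p^cn}$. So by Proposition \ref{PropProduct}(2) it suffices to find $j$ with $0\le j<k$ and $N_j\le p^cn$.

If (a) holds, we take $j=0$. Then
$$
N_0/n=1+(k-1)(1-1/p)\le1+(p+\ldots+p^c)(1-1/p)=p^c.
$$
If (b) holds but (a) does not, then $c\ge1$, and $\ell:=p^c-1$ satisfies $1\le\ell<k$. We take $j=k-\ell$. Then
$$
N_j/n=1+(\ell-1)(1-1/p)+jk/p^\ell\le1+(\ell-1)+1=p^c.
$$

Statement (1) is the case $c=1$. For (2), note that (b) means $p^c\ge1+2\log_pk$, and take the least such $c$.
\end{proof}

\begin{ex}
Over any $\mathbb{F}_{11}$-algebra, a group scheme of order $11^k$ is killed by $11^k$ for $k\le2$, by $11^{k+1}$ for $k\le161051$, and by $11^{k+2}$ for $k\le11^{60}$.
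\end{ex}

\begin{rem}\
\begin{enumerate}
\item Since $k\le\log_pn$, the bound of Theorem \ref{ThmBound}(2) is $O(n\log\log n)$ for fixed $p$. The constant group $\Z/n\Z$ shows that no bound can be smaller than $n$.
\item Suppose only that $p^aR=0$ for some $a\ge1$. Since $[p]^*(I)\subset pI+I^2$, a point which is trivial modulo $p^s$ with $s\ge1$ has a $p$-th power which is trivial modulo $p^{s+1}$. So both theorems hold over $R$ with an additional factor $p^{a-1}$.
\item The following case is not settled here: for $k\ge3$ we do not know whether a connected group scheme of order $p^k$ over an $\Fp$-algebra is killed by $p^k$. For $k=3$ Theorem \ref{ThmBound} leaves only one alternative, namely that some such group scheme has exponent exactly $p^4$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Amitsur}
S.~A. Amitsur.
On the characteristic polynomial of a sum of matrices.
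\emph{Linear and Multilinear Algebra} 8 (1980), 177--182.

\bibitem{AS}
N.~Andruskiewitsch and H.-J. Schneider.
Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$.
\emph{J. Algebra} 209 (1998), 658--691.

\bibitem{SGA3}
M.~Demazure and A.~Grothendieck.
\emph{Sch\'emas en groupes (SGA 3)}.
Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem{DKNP}
E.~Dotto, A.~Krause, T.~Nikolaus and I.~Patchkoria.
Witt vectors with coefficients and characteristic polynomials over non-commutative rings.
\emph{Compos. Math.} 158 (2022); arXiv:2002.01538.

\bibitem{Hazewinkel}
M.~Hazewinkel.
Witt vectors. Part 1.
In \emph{Handbook of Algebra}, Vol.~6, Elsevier, 2009; arXiv:0804.3888.

\bibitem{Mathew}
A.~Mathew.
A finite free group scheme of rank four that is not killed by four.
Computer-assisted example with a Lean formalization, announced in 2026 (cited from memory).

\bibitem{Pinkham}
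H.~C. Pinkham.
\emph{Deformations of algebraic varieties with $\mathbb{G}_m$ action}.
Ast\'erisque 20, 1974.

\bibitem{ReutSchuetz}
C.~Reutenauer and M.-P. Sch\"utzenberger.
A formula for the determinant of a sum of matrices.
\emph{Lett. Math. Phys.} 13 (1987), 299--302.

\bibitem{Schoof}
R.~Schoof.
Finite flat group schemes over local Artin rings.
\emph{Compositio Math.} 128 (2001), 1--15.

\bibitem{Tate}
J.~Tate.
Finite flat group schemes.
In \emph{Modular Forms and Fermat's Last Theorem}, Springer, 1997, 121--154.

\bibitem{TateOort}
J.~Tate and F.~Oort.
Group schemes of prime order.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 3 (1970), 1--21.

\bibitem{Torti}
E.~Torti.
Lagrange's theorem for a class of finite flat group schemes over local Artin rings.
\emph{Doc. Math.} (2025), DOI 10.4171/DM/1055; arXiv:2411.12129.

\end{thebibliography}

\end{document}
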